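\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\field}{\mathbb{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\curvearrowright}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Quantum symmetric pairs via $q$-exponentials]
{The Serre presentation of quantum symmetric pairs via $q$-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum symmetric pairs, quantum Serre relations, $q$-exponentials,
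continuous $q$-Hermite polynomials, Al-Salam--Chihara polynomials}
\subjclass[2020]{Primary: 17B37, Secondary: 17B67, 33D45}

\begin{abstract}
We give a short proof of the theorem of Kolb and Yakimov which presents every
quantum symmetric pair coideal subalgebra of Kac--Moody type by generators and
explicit relations. The proof takes place inside the quantized enveloping
algebra. It rests on one factorization of the generating function of the
continuous $q$-Hermite polynomials into $q$-exponentials. The deformed
Chebyshev polynomials in the relations turn out to be specializations of the
deformed Serre polynomial itself.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A quantum symmetric pair consists of the quantized enveloping algebra of a
symmetrizable Kac--Moody algebra $\mathfrak g$ and a coideal subalgebra
$\cB_\bc$, which deforms the enveloping algebra of the fixed points of an
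involution. The construction is due to G.~Letzter \cite{Let99} in finite type
and to S.~Kolb \cite{Kol14} in general. V.~Regelskis and B.~Vlaar \cite{RV20}
extended it to generalized Satake diagrams.

The generators of $\cB_\bc$ satisfy the quantum Serre relations only up to
terms of lower order. Closed formulas for these terms, valid for all
generalized Satake diagrams, were found by S.~Kolb and M.~Yakimov \cite{KY21}.
The purpose of this paper is to give a short and elementary proof of their
theorem.

\subsection{The problem}\label{sec:problem}
Let $(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\mathfrak g$.
Let $Q$ be the root lattice, with simple roots $\alpha_i$ and the usual
symmetric form $(\cdot,\cdot)$. Fix a field $\Bbbk$ of characteristic zero and
put $\field=\Bbbk(q)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The $\field$-algebra
$U=U_q([\mathfrak g,\mathfrak g])$ has generators $E_i,F_i,K_i^{\pm1}$ as in
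\cite[3.1]{Lus94}. Here $K_i=K_{\alpha_i}$, and $K_\beta$ acts by conjugation
on elements of weight $\mu$ as $q^{(\beta,\mu)}$. For $i\ne j$ we write
\[
 S_{ij}(x,y)=\sum_{n=0}^{1-a_{ij}}(-1)^n\qbin{1-a_{ij}}{n}_{q_i}
 x^{1-a_{ij}-n}\,y\,x^n .
\]

Let $X\subseteq I$ be of finite type, with longest Weyl group element $w_X$.
Let $\tau$ be an involution of $I$ which preserves the form and the set $X$,
and which satisfies $w_X(\alpha_j)=-\alpha_{\tau(j)}$ for $j\in X$. Put
$\Theta=-w_X\tau$. The pair $(X,\tau)$ is a \emph{generalized Satake diagram}
if there are no $i\in I\setminus X$, $j\in X$ with
\begin{equation}\label{eq:satake}
 \tau(i)=i,\qquad a_{ji}=-1,\qquad w_X(\alpha_i)=\alpha_i+\alpha_j .
\end{equation}
We assume this throughout. Let $\cM_X^+$ be the subalgebra generated by the
$E_j$ with $j\in X$. Let $U^0_\Theta$ be the span of the $K_\beta$ with
$\beta\in Q^\Theta=\{\beta\in Q\,|\,\Theta(\beta)=\beta\}$. The admissible
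parameters form the set
\[
 \cC=\{\bc\in(\field^\times)^{I\setminus X}\,|\,
 c_i=c_{\tau(i)}\text{ whenever }(\alpha_i,w_X(\alpha_{\tau(i)}))=0\}.
\]
For $\bc\in\cC$ the algebra $\cB_\bc\subseteq U$ is generated by
$\cM_X^+U^0_\Theta$, the elements $B_j=F_j$ for $j\in X$, and the elements
\begin{equation}\label{eq:B}
 B_i=F_i+Y_i,\qquad Y_i=-c_i\Eh_iK_i^{-1},\qquad \Eh_i=T_{w_X}(E_{\tau(i)})
\end{equation}
for $i\in I\setminus X$. Here $T_{w_X}$ is built from the automorphisms
$T_k=T''_{k,1}$ of \cite[37.1]{Lus94}.

The problem is to express $S_{ij}(B_i,B_j)$ through shorter words in the
generators. The answer can be nonzero only for $i\in I\setminus X$, in the
following three cases:
\begin{enumerate}
 \item[(I)] $\tau(i)=i$ and $j\in I\setminus X$;
 \item[(II)] $\tau(i)=i$ and $j\in X$;
 \item[(III)] $\tau(i)=j$.
\end{enumerate}

\subsection{Previous results}
That relations of this shape present $\cB_\bc$ was shown in
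\cite[Theorem 7.4]{Let02} and \cite[Theorem 7.1]{Kol14}. A method based on the
coproduct gave the relations in finite type \cite{Let03} and in case (III)
\cite{BK15}. It also led to combinatorial formulas in cases (I) and (II)
\cite{dC21}. For $X=\emptyset$, closed formulas in case (I) were obtained in
\cite{CLW21} by $\imath$divided powers and in \cite{CKY21} by bivariate
continuous $q$-Hermite polynomials. The former were carried over to general $X$
in \cite{dC21,CLLW21}.

Z.~Carlini \cite{Car23} later gave a conceptual proof in case (I) under the
assumption $w_X(\alpha_i)=\alpha_i$. He uses the adjoint action together with
known expansions of $\imath$divided powers and of their coproducts. The recent
paper \cite{CRZ26} derives Serre relations from $\mathrm i$Hopf algebras in the
super setting, for $X=\emptyset$. Neither of these papers treats case (II).

The only proof of the closed formula in case (II) known to us is the original
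one in \cite{KY21}. It identifies $\cB_\bc$ with a star product deformation of
a partial parabolic subalgebra, and computes this product through Radford's
biproduct and twisted skew-derivations. It then solves an inhomogeneous
recursion in two indices by means of a ${}_3\phi_2$-series. This gives one half
of the formula. The other half is deduced from the bar involution of $\cB_\bc$
and from an invariance property of the element $\cZ_i$ below. These two inputs
originally depended on the quasi $K$-matrix and on canonical bases. They have
since been derived from the shortness of the star product \cite{KY26}.

\subsection{Statement of results}\label{sec:statement}
Let $\partial_k^L,\partial_k^R$ be the skew-derivations recalled in Section
\ref{sec:setting}. For $i\in I\setminus X$ put
\[
 \cZ_i=q_ic_i\,\partial^R_{\tau(i)}(\Eh_i)\in\cM_X^+ .
\]
The relations involve three families of polynomials. They depend on scalars
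$p,r$ and have coefficients in $\field[z]$. Polynomials with a negative index
are zero.

\smallskip
{\bf A)} The \emph{continuous $q$-Hermite polynomials} are given by $w_0=1$ and
\[
 xw_m(x)=w_{m+1}(x)+(1-p^m)z\,w_{m-1}(x).
\]

{\bf B)} Their \emph{bivariate} versions $w_{m,n}=w_{m,n}(x,y;p,r)$ are given
by $w_{0,n}=w_n(y)$ and
\[
 xw_{m,n}=w_{m+1,n}+(1-p^m)z\,w_{m-1,n}+rp^m(1-p^n)z\,w_{m,n-1}.
\]

{\bf C)} The \emph{deformed Chebyshev polynomials} $u_n=u_n(x;p,r^2)$ are given
by $u_0=1$ and
\[
 u_{n+1}=xu_n-\frac{r^{-2}-p^{n+1}}{1-p^{n+1}}\,z\,u_{n-1}.
\]

For $w=\sum_{m,n}\lambda_{mn}x^my^n$ with $\lambda_{mn}\in\field[z]$ we write
\[
 b\ins w(B,B)=\sum_{m,n}B^m\,b\,B^n\lambda_{mn},
\]
so that all powers of $z$ stand on the right. As usual,
$(t;p)_n=\prod_{l=0}^{n-1}(1-tp^l)$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{KY21}}]\label{thm:main}
Let $(X,\tau)$ be a generalized Satake diagram and $\bc\in\cC$. As an algebra
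over $\cM_X^+U^0_\Theta$, the algebra $\cB_\bc$ is presented by the generators
$B_i$, $i\in I$, the relations
\begin{equation}\label{eq:easy}
 K_\beta B_i=q^{-(\beta,\alpha_i)}B_iK_\beta,\qquad
 E_jB_i-B_iE_j=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}
\end{equation}
for $\beta\in Q^\Theta$, $i\in I$, $j\in X$, and one further relation for each
pair $i\neq j$ in $I$. With $a=a_{ij}$ this relation reads as follows.

\noindent{\bf Cases (I) and (II).} For $z=\cZ_i/(q_i-q_i^{-1})^2$,
\begin{align}
 &\sum_{n=0}^{1-a}(-1)^n\qbin{1-a}{n}_{q_i}
   B_j\ins w_{1-a-n,n}(B_i,B_i;q_i^2,q_i^{a})\label{eq:I+II}\\
 &\quad=\frac{\delta_{j\in X}}{(q_i-q_i^{-1})^2(q_j-q_j^{-1})}
  \Big(q_i^{-a(a+1)}(q_i^2;q_i^2)_{-a}\,\partial_j^R(\cZ_i)K_j\,
        u_{-a-1}(B_i;q_i^2,q_i^{2a})\nonumber\\
 &\qquad\qquad\qquad
  -q_i^{a(a+1)}(q_i^{-2};q_i^{-2})_{-a}\,K_j^{-1}\partial_j^L(\cZ_i)\,
        u_{-a-1}(B_i;q_i^{-2},q_i^{-2a})\Big).\nonumber
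\end{align}
{\bf Case (III).}
\begin{align}
 S_{ij}(B_i,B_j)={}&\frac{q_i^{a-2}(q_i^2;q_i^2)_{1-a}}{(q_i-q_i^{-1})^2}
   B_i^{-a}K_jK_i^{-1}\cZ_i\label{eq:III}\\
 &+\frac{(q_i^{-2};q_i^{-2})_{1-a}}{(q_i-q_i^{-1})^2}
   B_i^{-a}K_iK_j^{-1}\cZ_j.\nonumber
\end{align}
For every other pair the relation is $S_{ij}(B_i,B_j)=0$.
\end{thm}

\begin{rema}
Section 1.4 of the arXiv version of \cite{KY21} prints the recursion C) with
$2x$ in place of $x$. This is a misprint. The polynomials $u_n$ defined in
Section 5.7 there, which enter the proof and the examples, are the monic ones
above.
\end{rema}

\subsection{Methods}
Let $G(t;x)$ be the generating function of the polynomials $w_m(x)$. The left
hand side of \eqref{eq:I+II} comes from a single coefficient $P(x,y)$ of the
quotient $G(t;x)/G(rt;y)$. At $x=B_i=F_i+Y_i$ the series $G$ factors into
$q$-exponentials. Hence conjugation by $G$ splits into conjugations by
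exponentials of $F_i$ and of $Y_i$, and these produce the ordinary quantum
Serre relations. This settles cases (I) and (III).

In case (II) the generator $F_j$ does not commute with $z$. We therefore pass
from $F_jz$ to an element $f$ which does, by adding two terms that $q$-commute
with $B_i$. The element $f$ satisfies the homogeneous relation of case (I). The
two added terms contribute the values $P(r^{\pm1}B_i,B_i)$, and these are the
deformed Chebyshev polynomials.

The argument needs no star product, Letzter map, coproduct, bar involution or
hypergeometric series, and no lemma of \cite{KY21}. It assumes only the
standard facts about $U$ listed in Section \ref{sec:setting}.

Several ingredients have precedents. The two summands of $B_j$ are treated
separately in \cite{CLW21,Car23}, and Proposition \ref{prop:conj}(1) is a
counterpart of Carlini's highest weight argument. Lemma \ref{lem:factor} is a
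variant of the $q$-exponential identities in \cite{Koo97}. For $\kappa=0$ it is
the known normal ordering formula for $q$-Hermite polynomials, see for instance
\cite{BKS97}. Related expansions in $U_q(\mathfrak{sl}_2)$ appear in
\cite{BeW18}. Products like the one in Lemma \ref{lem:product} are familiar
from the higher $q$-Dolan--Grady relations \cite{BV14}. We have not seen
Proposition \ref{prop:conj}(2), the element $f$, or Lemma \ref{lem:cheb}
elsewhere.

\subsection{Organization of the paper}
Section \ref{sec:QSP} collects the commutation relations between the elements
$F_k$ and $Y_i$. Section \ref{sec:exp} contains the factorization and its
consequences for an arbitrary algebra. In Section \ref{sec:poly} we relate $P$
to the families B) and C). Theorem \ref{thm:main} is proved in Section
\ref{sec:rel}.

\section{The generators of quantum symmetric pairs}\label{sec:QSP}
In this section we list the facts about $U$ on which the paper depends, and we
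derive from them the commutation relations needed later.

\subsection{The setting}\label{sec:setting}
Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the $E_k$, the $F_k$
and the $K_k^{\pm1}$, respectively. Multiplication identifies $U$ with
$U^-\otimes U^0\otimes U^+$ and with $U^+\otimes U^0\otimes U^-$. The quantum
Serre relations are defining relations for $U^\pm$, see
\cite[3.2, 33.1.5]{Lus94}.

The linear maps $\partial^L_k,\partial^R_k:U^+\to U^+$ send $E_l$ to
$\delta_{kl}$ and obey the Leibniz rules
\[
 \partial_k^L(xx')=\partial_k^L(x)x'+q^{(\alpha_k,\mu)}x\,\partial_k^L(x'),
 \qquad
 \partial_k^R(xx')=q^{(\alpha_k,\mu')}\partial_k^R(x)x'+x\,\partial_k^R(x')
\]
for $x,x'$ of weights $\mu,\mu'$. Evaluation on monomials shows that
$\partial_k^L\partial_l^R=\partial_l^R\partial_k^L$ for all $k,l$. We use the
following facts.
\begin{enumerate}
\item[(U1)] For $x\in U^+$ one has
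 $[F_k,x]=\big(K_k^{-1}\partial_k^L(x)-\partial_k^R(x)K_k\big)/(q_k-q_k^{-1})$,
 see \cite[3.1.6]{Lus94}.
\item[(U2)] An element of $U^+$ which is killed by all $\partial_k^R$ is a
 scalar, see \cite[1.2.15]{Lus94}.
\item[(U3)] If $w(\alpha_k)$ is a positive root, then $T_w(E_k)$ lies in $U^+$
 and has weight $w(\alpha_k)$. The map $\partial_k^R$ vanishes on
 $U^+\cap T_k(U^+)$. See \cite[40.1.2, 38.1.6]{Lus94}.
\item[(U4)] For $j\in X$ one has $T_{w_X}(E_{\tau(j)})=-F_jK_j$ and
 $T_{w_X}(F_{\tau(j)})=-K_j^{-1}E_j$, see \cite[Lemma 3.4]{Kol14}.
\item[(U5)] Right multiplication by a nonzero element of $U^+$ is injective on
 $U$.
\end{enumerate}
By the triangular decomposition, (U5) amounts to the well-known fact that $U^+$
is a domain. Here is a proof. Let $x,x'\in U^+$ be nonzero and homogeneous,
with $x$ not a scalar. By (U2) there is a $k$ such that $\partial=\partial_k^R$
does not kill $x$. Take $m,n$ maximal with $\partial^m(x)\ne0$ and
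$\partial^n(x')\neq0$. Then $\partial^{m+n}(xx')$ is a nonzero multiple of
$\partial^m(x)\partial^n(x')$, and this product is nonzero by induction on the
height of the weight of $x$.

\subsection{Skew-derivatives of $\Eh_i$}
The maps $\tau$ and $w_X$ are commuting isometric involutions of $Q$. Hence the
form $(\alpha,w_X\tau(\beta))$ is symmetric, and
\begin{equation}\label{eq:weight}
 (\beta,w_X(\alpha_{\tau(i)}))=-(\beta,\alpha_i)
 \qquad\text{for all }\beta\in Q^\Theta,\ i\in I.
\end{equation}
The lattice $Q^\Theta$ contains $\alpha_j$ for $j\in X$. The element
$w_X(\alpha_i)-\alpha_i$ is a combination of these roots and is fixed by
$-w_X$, so it is fixed by $\tau$. Thus $\alpha_i-\alpha_{\tau(i)}$ is fixed by
$w_X$ and also lies in $Q^\Theta$.

For $i\in I\setminus X$ put $\eps_i=1$ if $w_X(\alpha_i)=\alpha_i$, and
$\eps_i=0$ otherwise. Then $\eps_i=\eps_{\tau(i)}$. If $\eps_i=1$, then
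\eqref{eq:weight} gives
$(\alpha_j,\alpha_{\tau(i)})=-(\alpha_j,\alpha_i)$ for $j\in X$. Both pairings
are nonpositive, so both vanish. Therefore
\begin{equation}\label{eq:eps}
 \eps_i=1\quad\Longrightarrow\quad
 a_{ij}=0\text{ for all }j\in X,\quad \Eh_i=E_{\tau(i)},\quad \cZ_i=q_ic_i .
\end{equation}

\begin{lem}\label{lem:der}
Let $i\in I\setminus X$ and $j\in X$. Then:
\begin{enumerate}
\item $\partial_j^R(\Eh_i)=0$, and $\cZ_i$ is a nonzero element of $\cM_X^+$.
\item $\partial^L_{\tau(i)}(\Eh_i)=\eps_i$.
\item If $\tau(i)=i$, then $\partial_i^L\partial_j^L(\Eh_i)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By (U3), both $\Eh_i$ and $T_j^{-1}(\Eh_i)=T_{s_jw_X}(E_{\tau(i)})$ lie in
$U^+$, so $\partial_j^R(\Eh_i)=0$. The weight of $\Eh_i$ is $\alpha_{\tau(i)}$
plus a combination of simple roots from $X$. Hence $\cZ_i\in\cM_X^+$, and
$\partial_k^L$, $\partial_k^R$ kill $\Eh_i$ for $k\notin X\cup\{\tau(i)\}$. Now
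(U2) gives $\cZ_i\ne0$.

The elements in (2) and (3) lie in $\cM_X^+$. They are killed by every
$\partial_k^R$, because left and right skew-derivations commute. By (U2) they
vanish unless their weight is zero. Together with \eqref{eq:eps} this proves
(2). In (3), weight zero means $w_X(\alpha_i)=\alpha_i+\alpha_j$. Pairing with
$\alpha_j$ and using \eqref{eq:weight} we would get $a_{ji}=-1$. This is the
excluded situation \eqref{eq:satake}.
\end{proof}

\subsection{Commutation relations}
For $j\in X$ we define $Y_j$ by the formula in \eqref{eq:B} with $c_j=1$. Then
$Y_j=F_j$ by (U4).

\begin{lem}\label{lem:comm}
We have $S_{ij}(Y_i,Y_j)=0$ for all $i\neq j$ in $I$. For $i\in I\setminus X$
the following statements hold.
\begin{enumerate}
\item Both $V=F_i$ and $V=Y_i$ commute with $\cM_X^+$ and satisfy
 $K_\beta V=q^{-(\beta,\alpha_i)}VK_\beta$ for $\beta\in Q^\Theta$.
\item For $k\in I\setminus X$,
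\[
 Y_iF_k-q^{(\alpha_i,\alpha_k)}F_kY_i=\delta_{k,\tau(i)}
 \frac{q^{(\alpha_i,\alpha_k)}}{1-q_i^2}\,
 \cZ_i\,(K_k-\eps_iK_k^{-1})K_i^{-1}.
\]
\item For $j\in X$, the element $g=Y_iF_j-q_i^{a_{ij}}F_jY_i$ satisfies
\[
 gF_i-q_i^{a_{ij}+2}F_ig=\delta_{i,\tau(i)}
 \frac{q_i^{a_{ij}+1}}{(q_i-q_i^{-1})(q_j-q_j^{-1})}\,
 K_j^{-1}\partial_j^L(\cZ_i).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In a monomial in $Y_i,Y_j$ move all factors $K_i^{-1},K_j^{-1}$ to the right.
The form $(\alpha,w_X\tau(\beta))$ is symmetric, so the resulting power of $q$
does not depend on the order of the factors. Hence $S_{ij}(Y_i,Y_j)$ is a
multiple of $T_{w_X}(S_{ij}(E_{\tau(i)},E_{\tau(j)}))=0$.

In (1), the relation with $K_\beta$ follows from \eqref{eq:weight}. For
$j\in X$ the element $K_j^{-1}E_j=-T_{w_X}(F_{\tau(j)})$ commutes with $\Eh_i$.
By \eqref{eq:weight} this says
$E_j\Eh_i=q^{-(\alpha_i,\alpha_j)}\Eh_iE_j$, and so $E_jY_i=Y_iE_j$.

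For every $k\in I$ we have
\[
 Y_iF_k-q^{(\alpha_i,\alpha_k)}F_kY_i
 =c_iq^{(\alpha_i,\alpha_k)}[F_k,\Eh_i]K_i^{-1}.
\]
With (U1), Lemma \ref{lem:der}(2) and \eqref{eq:eps} this gives (2). For
$k=j\in X$, Lemma \ref{lem:der}(1) yields $g=\gamma K_j^{-1}xK_i^{-1}$, where
$x=\partial_j^L(\Eh_i)$ and $\gamma=c_iq_i^{a_{ij}}/(q_j-q_j^{-1})$. Therefore
\[
 gF_i-q_i^{a_{ij}+2}F_ig=-\gamma q_i^2K_j^{-1}[F_i,x]K_i^{-1}.
\]
If $\tau(i)\ne i$, then $[F_i,x]=0$ for weight reasons. If $\tau(i)=i$, then
$\partial_i^L(x)=0$ by Lemma \ref{lem:der}(3), while
$q_ic_i\partial_i^R(x)=\partial_j^L(\cZ_i)$. Now (3) follows from (U1).
\end{proof}

\section{Conjugation by $q$-exponentials}\label{sec:exp}
This section makes no reference to $U$. We fix an integer $N\ge1$ and a power
$v\neq1$ of $q$, with positive or negative exponent, and we put
\begin{equation}\label{eq:pr}
 p=v^2,\qquad r=v^{1-N},\qquad\text{so that}\qquad r^2p^{N-1}=1 .
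\end{equation}
All series are formal. We write $\langle\phi\rangle$ for $(p;p)_N$ times the
coefficient of $t^N$ in a series $\phi$. Since $p$ is not a root of unity, an
equation $\phi(pt)=C(t)\phi(t)$ with $C(0)=1$ has exactly one solution with a
prescribed constant term.

\subsection{The deformed Serre polynomial}
Define series $e(t)$ and $G(t;x)$ with constant term $1$ by
\begin{equation}\label{eq:eG}
 e(pt)=(1-t)e(t),\qquad G(pt;x)=(1-tx+t^2z)G(t;x).
\end{equation}
Comparison of coefficients gives $e(t)=\sum_n t^n/(p;p)_n$ and
$G(t;x)=\sum_nw_n(x)t^n/(p;p)_n$. Define $P_n(x,y)\in\field[x,y,z]$ by
\[
 \Phi(t)=\frac{G(t;x)}{G(rt;y)}=\sum_{n\ge0}P_n(x,y)\frac{t^n}{(p;p)_n},
\]
and put $P=P_N=\langle\Phi\rangle$. The series $\Phi$ is characterized by
$\Phi(0)=1$ and
\begin{equation}\label{eq:Phi}
 (1-tx+t^2z)\Phi(t)=(1-rty+r^2t^2z)\Phi(pt).
\end{equation}
Equivalently, $P_0=1$ and
\begin{equation}\label{eq:Prec}
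 P_{n+1}=(x-rp^ny)P_n-(1-p^n)(1-r^2p^{n-1})z\,P_{n-1}.
\end{equation}
Up to rescaling, the $P_n$ are the Al-Salam--Chihara polynomials
\cite[14.8]{KLS10}.

\begin{lem}\label{lem:product}
Under the substitution $y=\xi+\eta$, $z=\xi\eta$ we have
\[
 P(x,y)=\prod_{l=0}^{N-1}\big(x-v^{1-N+2l}\xi-v^{N-1-2l}\eta\big).
\]
In particular, $P$ does not change if $v$ is replaced by $v^{-1}$.
\end{lem}
\begin{proof}
By \eqref{eq:eG} we have $G(t;y)=e(t\xi)e(t\eta)$. The $l$-th factor vanishes
at $x=rp^l\xi+rp^{N-1-l}\eta$, and the two summands here also have product $z$.
For this value of $x$ we get
\[
 \Phi(t)=\frac{e(rp^lt\xi)\,e(rp^{N-1-l}t\eta)}{e(rt\xi)\,e(rt\eta)}
 =(rt\xi;p)_l\,(rt\eta;p)_{N-1-l}.
\]
This is a polynomial of degree $N-1$ in $t$, so $P$ vanishes. We have found $N$
distinct roots of $P$, which is monic of degree $N$ in $x$ by \eqref{eq:Prec}.
\end{proof}

Let $A$ be a $\field$-algebra. For $V\in A$ let $L_V$ and $R_V$ denote left and
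right multiplication by $V$. The case $z=0$ of \eqref{eq:Prec} gives, for all
$b\in A$,
\begin{equation}\label{eq:Ad}
 \Ad_V(b):=e(tV)\,b\,e(rtV)^{-1}=\sum_{n\geq0}D_V^{(n)}(b)\frac{t^n}{(p;p)_n},
 \qquad D_V^{(n)}=\prod_{l=0}^{n-1}(L_V-rp^lR_V).
\end{equation}
We extend $\Ad_V$ to $A[[t]]$. By the Gauss binomial formula,
\begin{equation}\label{eq:S}
 \langle\Ad_V(b)\rangle=D_V^{(N)}(b)
 =\sum_{n=0}^N(-1)^n\qbin{N}{n}_vV^{N-n}bV^n=:S(V,b).
\end{equation}
In particular, $b\ins P(V,V)=S(V,b)$ when $z=0$.

\subsection{The factorization}
From now on $F,Y,z,\kappa$ are elements of $A$ such that $z$ commutes with $F$
and $Y$, and
\begin{equation}\label{eq:osc}
 YF-pFY=(1-p)(z-\kappa),\qquad \kappa F=p^2F\kappa,\qquad
 Y\kappa=p^2\kappa Y .
\end{equation}
We put $B=F+Y$. Let $H(t)$ be the series with $H(0)=1$ and
$H(p^2t)=(1+t)H(t)$.

\begin{lem}\label{lem:factor}
We have $G(t;B)=e(tF)\,H(t^2\kappa)\,e(tY)$.
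\end{lem}
\begin{proof}
Induction on $m$ gives $YF^m=p^mF^mY+(1-p^m)F^{m-1}(z-p^{m-1}\kappa)$. Hence
$Ye(tF)=e(ptF)(Y-t\kappa)+tz\,e(tF)$, and so
\begin{equation}\label{eq:step}
 (1-tB+t^2z)\,e(tF)=e(ptF)\,(1-tY+t^2\kappa).
\end{equation}
Moreover,
\[
 (1-tY+t^2\kappa)H(t^2\kappa)=H(p^2t^2\kappa)(1-tY),\qquad
 (1-tY)e(tY)=e(ptY).
\]
Thus the product in the lemma satisfies the equation \eqref{eq:eG} which
characterizes $G(t;B)$.
\end{proof}

\subsection{Three consequences}
The next proposition yields all the relations of Theorem \ref{thm:main}.

\begin{prop}\label{prop:conj}
Assume that $b\in A$ commutes with $z$, and put $g=Yb-rbY$.
\begin{enumerate}
\item If $g=0$ and $\kappa b=r^2b\kappa$, then $b\ins P(B,B)=S(F,b)$.
\item If $\kappa=0$ and $gF=rpFg$, then $b\ins P(B,B)=S(F,b)+S(Y,b)$.
\item Assume that $\kappa=z=0$ and $g=h+h'$, where
 \[
  hF=r^{-1}pFh,\quad hY=r^{-1}pYh,\quad h'F=rpFh',\quad Yh'=rph'Y.
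 \]
 Then $S(B,b)=S(F,b)+\dfrac{(p;p)_N}{1-p}B^{N-1}h+\delta_{N,1}h'$.
\end{enumerate}
\end{prop}
\begin{proof}
As $z$ commutes with $b$ and $B$, we have
$b\ins P(B,B)=\langle G(t;B)\,b\,G(rt;B)^{-1}\rangle$. We insert Lemma
\ref{lem:factor} into this formula.

(1) Here $e(tY)b=b\,e(rtY)$ and $H(t^2\kappa)b=bH(r^2t^2\kappa)$. Hence the
series in brackets is $\Ad_F(b)$, and \eqref{eq:S} applies.

(2) As $\kappa=0$, the series in brackets is $\Ad_F\Ad_Y(b)$. With
$g_k=D_Y^{(k)}(b)$, Equation \eqref{eq:Ad} gives
\begin{equation}\label{eq:mixed}
 b\ins P(B,B)=\sum_{k=0}^N\frac{(p;p)_N}{(p;p)_k(p;p)_{N-k}}D_F^{(N-k)}(g_k).
\end{equation}
We claim that $g_kF=rp^kFg_k$ for $k\ge1$. For $k=1$ this is the hypothesis.
Assume it for $k$ and write $\mu=rp^k$, so that $g_{k+1}=Yg_k-\mu g_kY$. The
element $g_k$ commutes with $YF-pFY=(1-p)z$. Therefore
\[
 g_{k+1}F=\mu\,(YFg_k-g_kYF)=\mu p\,(FYg_k-g_kFY)=\mu p\,Fg_{k+1},
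\]
which proves the claim. For $0<k<N$ the operator $D_F^{(N-k)}$ has the factor
$L_F-rp^{N-k-1}R_F$. This factor sends $g_k$ to $(1-r^2p^{N-1})Fg_k=0$. So only
the terms $k=0$ and $k=N$ of \eqref{eq:mixed} survive.

(3) For $k\geq1$ the relations with $Y$ give
$D_Y^{(k)}(b)=\frac{(p;p)_k}{1-p}Y^{k-1}h+\delta_{k,1}h'$. Hence
\[
 \Ad_Y(b)=b+\frac{t}{1-p}\big((1-tY)^{-1}h+h'\big).
\]
By \eqref{eq:step} we have
\[
 \Ad_F\big((1-tY)^{-1}h\big)=e(tF)(1-tY)^{-1}e(ptF)^{-1}h=(1-tB)^{-1}h .
\]
It follows that
\[
 S(B,b)=\langle\Ad_F\Ad_Y(b)\rangle
 =S(F,b)+\frac{(p;p)_N}{1-p}B^{N-1}h+\frac{1-p^N}{1-p}D_F^{(N-1)}(h').
\]
For $N\ge2$ the factor $L_F-rp^{N-2}R_F$ of $D_F^{(N-1)}$ kills $h'$.
\end{proof}

\begin{rema}\label{rem:mirror}
The substitution $(v,F,Y)\mapsto(v^{-1},Y,F)$ inverts $p$ and $r$ and preserves
the relations \eqref{eq:osc}. It fixes $B$ and $S$, and it fixes $P$ by Lemma
\ref{lem:product}. Applying it to Proposition \ref{prop:conj} we obtain a
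second set of statements, which we call the \emph{mirror images}.
\end{rema}

\section{Bivariate $q$-Hermite polynomials and deformed Chebyshev polynomials}
\label{sec:poly}
We now express $P$, and one of its specializations, through the families of
Section \ref{sec:statement}. The scalars $p$ and $r$ are those of
\eqref{eq:pr}.

\subsection{The Serre combination of the polynomials $w_{m,n}$}
The generating function at the start of the next proof is taken from
\cite{CKY21}. An identity equivalent to the lemma is obtained by a different
calculation in \cite[Section 4.3]{KY21}.

\begin{lem}\label{lem:hermite}
We have $P(x,y)=\sum_{n=0}^N(-1)^n\qbin{N}{n}_vw_{N-n,n}(x,y;p,r)$.
\end{lem}
\begin{proof}
Put $\Psi(s,t)=\sum_{m,n}w_{m,n}s^mt^n/\big((p;p)_m(p;p)_n\big)$. The
definition B) says that $\Psi(0,t)=G(t;y)$ and
$(1-sx+s^2z)\Psi(s,t)=(1-rzst)\Psi(ps,t)$. Hence
$\Psi(s,t)=G(s;x)G(t;y)/e(rzst)$, and so $w_{m,n}(x,y)=w_{n,m}(y,x)$. Thus the
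recursion B) also holds with the roles of $(x,m)$ and $(y,n)$ exchanged. For
the series
\[
 \Xi(s,t)=\sum_{m,n\geq0}\frac{w_{m,n}\,s^mt^n}{(p;p)_m(p^{-1};p^{-1})_n}
\]
the two recursions read
\begin{align*}
 (1-sx+s^2z)\,\Xi(s,t)&=\Xi(ps,t)+przst\,\Xi(ps,pt),\\
 (1-ty)\,\Xi(s,t)&=\Xi(s,t/p)+zt(pt-rs)\,\Xi(s,pt).
\end{align*}
Let $\phi(t)=\Xi(t,rt/p)$. At the point $(pt,rt)$ the second equation becomes
$\Xi(pt,rt/p)=(1-rty)\phi(pt)$. Inserting this into the first equation at the
point $(t,rt/p)$, we see that $\phi$ satisfies \eqref{eq:Phi}. So $\phi=\Phi$
and $P=\langle\phi\rangle$. The lemma now follows from
\[
 \frac{(p;p)_N\,(r/p)^n}{(p;p)_{N-n}(p^{-1};p^{-1})_n}=(-1)^n\qbin{N}{n}_v .
 \qedhere
\]
\end{proof}

\subsection{Deformed Chebyshev polynomials as special values}
The family C) is obtained by restricting the polynomials $P_n$ to the line
$x=ry$.

\begin{lem}\label{lem:cheb}
For either sign we have
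\[
 P(r^{\pm1}x,x)=-(1-r^{\pm2})\,r^{\pm(N-2)}\,(p^{\pm1};p^{\pm1})_{N-1}\,
 u_{N-2}(x;p^{\pm1},r^{\pm2})\,z .
\]
\end{lem}
\begin{proof}
By \eqref{eq:Prec}, the polynomials $\pi_n=P_n(rx,x)$ satisfy $\pi_1=0$,
$\pi_2=-(1-p)(1-r^2)z$ and
\[
 \pi_{n+1}=(1-p^n)\big(rx\,\pi_n-(1-r^2p^{n-1})z\,\pi_{n-1}\big).
\]
By C), the polynomials $-(1-r^2)r^{n-2}(p;p)_{n-1}u_{n-2}(x;p,r^2)z$ have the
same values for $n=1,2$ and satisfy the same recursion for $n\ge2$. This proves
the formula with the upper sign. The other one follows because $P$ is invariant
under $v\mapsto v^{-1}$.
\end{proof}

\section{Proof of the presentation of $\cB_\bc$}\label{sec:rel}
We first verify the relations of Theorem \ref{thm:main} in $U$, and then show
that they are defining. The relations \eqref{eq:easy} follow from Lemma
\ref{lem:comm}(1) and the relations of $U$. For $i\in X$ we have $B_i=F_i=Y_i$.
So $S_{ij}(B_i,B_j)$ is either $S_{ij}(F_i,F_j)$ or
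$S_{ij}(F_i,F_j)+S_{ij}(Y_i,Y_j)$, and it vanishes by Lemma \ref{lem:comm}.

In Sections \ref{sec:I}--\ref{sec:III} we fix $i\in I\setminus X$ and
$j\neq i$. We take $v=q_i$ and $N=1-a_{ij}$, so that
$r=q^{(\alpha_i,\alpha_j)}$ and $S=S_{ij}$. We put
\[
 F=F_i,\qquad Y=Y_i,\qquad
 z=\delta_{i,\tau(i)}\frac{\cZ_i}{(v-v^{-1})^2},\qquad
 \kappa=\eps_i\,zK_i^{-2}.
\]
By \eqref{eq:eps} and Lemma \ref{lem:comm}(1),(2) with $k=i$, these elements
satisfy \eqref{eq:osc}, and $B=B_i$. The element $B_j\ins P(B,B)$ is the left
hand side of \eqref{eq:I+II} if $\tau(i)=i$, by Lemma \ref{lem:hermite}. It
equals $S_{ij}(B_i,B_j)$ if $\tau(i)\ne i$. Recall also that
\begin{equation}\label{eq:twoSerre}
 S(F,F_j)=0=S(Y,Y_j).
\end{equation}

\subsection{The relation for $j\in I\setminus X$ with $j\ne\tau(i)$}
\label{sec:I}
By Lemma \ref{lem:comm}(1),(2), the elements $F_j$ and $Y_j$ commute with $z$
and satisfy
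\[
 YF_j=rF_jY,\qquad FY_j=r^{-1}Y_jF .
\]
Moreover, $\kappa F_j=r^2F_j\kappa$ and $\kappa Y_j=r^{-2}Y_j\kappa$. For the
last equation note that $\kappa\neq0$ forces $w_X\tau(\alpha_i)=\alpha_i$, and
hence $(\alpha_i,w_X(\alpha_{\tau(j)}))=(\alpha_i,\alpha_j)$. We apply
Proposition \ref{prop:conj}(1) to $F_j$ and its mirror image to $Y_j$. This
gives
\[
 B_j\ins P(B,B)=S(F,F_j)+S(Y,Y_j)=0 .
\]
For $\tau(i)=i$ this is case (I) of Theorem \ref{thm:main}. For
$\tau(i)\neq i$ it is the relation $S_{ij}(B_i,B_j)=0$.

\subsection{The relation for $j\in X$}\label{sec:II}
Here $B_j=F_j=Y_j$. For $b\in U$ put
\[
 M(b)=(Yb-rbY)F-rpF(Yb-rbY),
\]
so that the condition on $g$ in Proposition \ref{prop:conj}(2) reads $M(b)=0$.

If $\tau(i)\neq i$, then $z=\kappa=0$, and $M(F_j)=0$ by Lemma
\ref{lem:comm}(3). Proposition \ref{prop:conj}(2) and \eqref{eq:twoSerre} give
$S_{ij}(B_i,B_j)=0$. If $\tau(i)=i$ and $a_{ij}=0$, then \eqref{eq:I+II} states
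that $[B,F_j]=0$, and this follows from \eqref{eq:twoSerre}.

It remains to treat case (II) with $a_{ij}\ne0$. Then $r^2\neq1$, and
$\kappa=0$ by \eqref{eq:eps}. Define
\[
 d_+=\frac{\partial_j^R(z)K_j}{q_j-q_j^{-1}},\qquad
 d_-=\frac{K_j^{-1}\partial_j^L(z)}{q_j-q_j^{-1}} .
\]
By (U1) and Lemma \ref{lem:comm}(3) we have
\begin{equation}\label{eq:Fj}
 [F_j,z]=d_--d_+,\qquad M(F_j)=r(p-1)d_- .
\end{equation}
By Lemma \ref{lem:comm}(1) and the relation $(1-p)z=YF-pFY$ we have
\begin{equation}\label{eq:d}
 Fd_\pm=r^{\pm1}d_\pm F,\qquad Yd_\pm=r^{\pm1}d_\pm Y,\qquad
 zd_\pm=r^{\pm2}d_\pm z .
\end{equation}

\begin{prop}\label{prop:f}
The element
\[
 f=F_jz+\frac{d_+}{1-r^2}-\frac{d_-}{1-r^{-2}}
\]
satisfies $f\ins P(B,B)=0$.
\end{prop}
\begin{proof}
By \eqref{eq:d} we have $[d_\pm,z]=(1-r^{\pm2})d_\pm z$. Together with
\eqref{eq:Fj} this gives $[f,z]=0$. Next, \eqref{eq:d} implies $M(d_+)=0$ and
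\[
 M(d_-)=r(1-r^2)(YF-pFY)d_-=r(p-1)(1-r^{-2})\,d_-z .
\]
As $M(F_jz)=M(F_j)z=r(p-1)d_-z$, we obtain $M(f)=0$. Hence Proposition
\ref{prop:conj}(2) gives $f\ins P(B,B)=S(F,f)+S(Y,f)$.

Let $V\in\{F,Y\}$. Then $S(V,F_jz)=S(V,F_j)z=0$ by \eqref{eq:twoSerre}. Also
$S(V,d_\pm)=0$, because $L_V-r^{\pm1}R_V$ is a factor of $D_V^{(N)}$. So
$S(V,f)=0$.
\end{proof}

By \eqref{eq:d} we have $d_\pm\ins P(B,B)=d_\pm P(r^{\pm1}B,B)$. Proposition
\ref{prop:f} and Lemma \ref{lem:cheb} therefore give
\begin{align*}
 \big(F_j\ins P(B,B)\big)z
 &=-\frac{d_+P(rB,B)}{1-r^2}+\frac{d_-P(r^{-1}B,B)}{1-r^{-2}}\\
 &=\Big(r^{N-2}(p;p)_{N-1}\,d_+\,u_{N-2}(B;p,r^2)\\
 &\qquad-r^{2-N}(p^{-1};p^{-1})_{N-1}\,d_-\,u_{N-2}(B;p^{-1},r^{-2})\Big)z .
\end{align*}
By Lemma \ref{lem:der}(1) and (U5) we may cancel $z$. Since $N-1=-a_{ij}$ and
$r^{N-2}=q_i^{-a_{ij}(a_{ij}+1)}$, the result is \eqref{eq:I+II}.

\subsection{The relation for $j=\tau(i)$}\label{sec:III}
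Here $z=\kappa=0$ and $q_j=v$. Lemma \ref{lem:comm}(2) gives
$YF_j-rF_jY=h+h'$ and $FY_j-r^{-1}Y_jF=\bar h+\bar h'$, where
\begin{align*}
 h&=\frac{r}{1-p}\,\cZ_iK_jK_i^{-1},&
 h'&=-\frac{\eps_ir}{1-p}\,\cZ_iK_i^{-1}K_j^{-1},\\
 \bar h&=-\frac{1}{1-p}\,\cZ_jK_iK_j^{-1},&
 \bar h'&=\frac{\eps_i}{1-p}\,\cZ_jK_i^{-1}K_j^{-1}.
\end{align*}
As $\alpha_j-\alpha_i\in Q^\Theta$, Lemma \ref{lem:comm}(1) gives
$hV=r^{-1}pVh$ and $\bar hV=rp^{-1}V\bar h$ for $V\in\{F,Y\}$. The elements
$h'$ and $\bar h'$ vanish unless $\eps_i=1$. In that case they are scalar
multiples of $K=K_i^{-1}K_j^{-1}$ and $Y=-c_iE_jK_i^{-1}$, by \eqref{eq:eps}.
Then $KF=rpFK$ and $YK=rpKY$.

So Proposition \ref{prop:conj}(3) applies to $F_j$, and its mirror image
applies to $Y_j$. Adding the two results and using \eqref{eq:twoSerre} we get
\[
 S_{ij}(B_i,B_j)=\frac{(p;p)_N}{1-p}B^{N-1}h
 +\frac{(p^{-1};p^{-1})_N}{1-p^{-1}}B^{N-1}\bar h+\delta_{N,1}(h'+\bar h').
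\]
The last term is zero. Indeed, if $N=1$ and $\eps_i=1$, then $r=1$ and
$(\alpha_i,w_X(\alpha_j))=0$. Hence $c_i=c_j$ by the definition of $\cC$, and
$\cZ_i=\cZ_j$ by \eqref{eq:eps}.

Finally, $w_X$ fixes $\alpha_j-\alpha_i$. So this element is orthogonal to
$w_X(\alpha_i)-\alpha_i=w_X(\alpha_j)-\alpha_j$, which is the weight of $\cZ_i$
and of $\cZ_j$. Thus both commute with $K_jK_i^{-1}$, and we obtain
\eqref{eq:III}.

\subsection{Completeness of the relations}
We conclude with the standard filtration argument, see
\cite[Section 7]{Let02} and \cite[Sections 6, 7]{Kol14}. Let
$\widetilde{\cB}$ be the algebra presented in Theorem \ref{thm:main}, with
generators $\widetilde B_i$. We have shown that it maps onto $\cB_\bc$. Choose
a set $\mathcal J$ of words in $I$ such that the monomials $F_J$ for
$J\in\mathcal J$ form a basis of $U^-$.

The relations \eqref{eq:easy} allow us to move elements of
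$\cM_X^+U^0_\Theta$ to the left without increasing the length of words in the
$\widetilde B_i$. The polynomial $P$ is homogeneous of degree $N$ if $x,y$ have
degree one and $z$ has degree two. Hence each remaining relation expresses
$S_{ij}(\widetilde B_i,\widetilde B_j)$ through words of length less than
$2-a_{ij}$. By induction on the length, the $\widetilde B_J$ for
$J\in\mathcal J$ span $\widetilde{\cB}$ as a left
$\cM_X^+U^0_\Theta$-module.

Now grade $U$ by $\deg E_k=1=-\deg F_k$ for $k\in I\setminus X$, with all other
generators in degree zero. Then $B_J$ equals $F_J$ plus terms of higher degree.
Suppose that $\sum_Jh_JB_J=0$ with coefficients $h_J\in\cM_X^+U^0_\Theta$ not
all zero. The component of lowest degree is a nontrivial relation between the
$F_J$ with left coefficients in $U^+U^0$. This contradicts the triangular
decomposition. Hence the map $\widetilde{\cB}\to\cB_\bc$ is injective, and
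Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{CLLW21}

\bibitem[BK15]{BK15} M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for
quantum symmetric pairs}, Represent. Theory \textbf{19} (2015), 186--210.

\bibitem[BV14]{BV14} P.~Baseilhac and T.~T.~Vu, \emph{Analogues of Lusztig's
higher order relations for the $q$-Onsager algebra}, J. Math. Phys.
\textbf{55} (2014), arXiv:1312.3433.

\bibitem[BeW18]{BeW18} C.~Berman and W.~Wang, \emph{Formulae of
$\imath$-divided powers in $U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra
\textbf{222} (2018), 2667--2702.

\bibitem[BKS97]{BKS97} M.~Bo\.zejko, B.~K\"ummerer and R.~Speicher,
\emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm.
Math. Phys. \textbf{185} (1997), 129--154.

\bibitem[Car23]{Car23} Z.~Carlini, \emph{A new approach to the $\imath$Serre
and Serre--Lusztig relations for $\imath$quantum groups}, arXiv:2301.00941.

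\bibitem[CKY21]{CKY21} W.~R.~Casper, S.~Kolb and M.~Yakimov, \emph{Bivariate
continuous $q$-Hermite polynomials and deformed quantum Serre relations},
J. Algebra Appl. \textbf{20} (2021), arXiv:2002.07895.

\bibitem[CRZ26]{CRZ26} J.~Chen, S.~Ruan and H.~Zhu, \emph{Quantum
supersymmetric pairs and the Serre relations via $\mathrm i$Hopf algebras},
arXiv:2609.13977.

\bibitem[CLLW21]{CLLW21} X.~Chen, G.~Letzter, M.~Lu and W.~Wang,
\emph{Serre--Lusztig relations for $\imath$quantum groups II},
arXiv:2102.08200.

\bibitem[CLW21]{CLW21} X.~Chen, M.~Lu and W.~Wang, \emph{A Serre presentation
for the $\imath$quantum groups}, Transform. Groups \textbf{26} (2021),
827--857.

\bibitem[dC21]{dC21} H.~De Clercq, \emph{Defining relations for quantum
symmetric pair coideals of Kac--Moody type}, J. Comb. Algebra \textbf{5}
(2021), 297--367.

\bibitem[KLS10]{KLS10} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw,
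\emph{Hypergeometric orthogonal polynomials and their $q$-analogues},
Springer, 2010.

\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs},
Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY21]{KY21} S.~Kolb and M.~Yakimov, \emph{Defining relations of
quantum symmetric pair coideal subalgebras}, Forum Math. Sigma \textbf{9}
(2021), arXiv:2104.05625.

\bibitem[KY26]{KY26} S.~Kolb and M.~Yakimov, \emph{Short star products for
quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[Koo97]{Koo97} T.~H.~Koornwinder, \emph{Special functions and
$q$-commuting variables}, Fields Inst. Commun. \textbf{14} (1997), 131--166,
arXiv:q-alg/9608008.

\bibitem[Let99]{Let99} G.~Letzter, \emph{Symmetric pairs for quantized
enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Let02]{Let02} G.~Letzter, \emph{Coideal subalgebras and quantum
symmetric pairs}, New directions in Hopf algebras, MSRI Publ. \textbf{43},
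Cambridge Univ. Press, 2002, 117--166.

\bibitem[Let03]{Let03} G.~Letzter, \emph{Quantum symmetric pairs and their
zonal spherical functions}, Transform. Groups \textbf{8} (2003), 261--292.

\bibitem[Lus94]{Lus94} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, Boston, 1994.

\bibitem[RV20]{RV20} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal
subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams},
Bull. Lond. Math. Soc. \textbf{52} (2020), 693--715.

\end{thebibliography}
\end{document}
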